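\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\newtheorem{definition}{Definition}
\newcommand{\Aut}{\operatorname{Aut}}

\title{The Number of Polyhedral Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The graph of a polyhedron determines its faces. On higher surfaces this fails, but Mohar and Robertson
proved that the number of polyhedral embeddings of Euler genus at most $g$ that one graph can have is
bounded by a function of $g$. How fast does the best such function grow? And how different can two of
these embeddings be? We prove that the function is $g!$ up to a factor exponential in $g$, and that any
two of the embeddings have all but $O(g)$ faces in common. The lower bound is attained by triangulations,
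on every surface. For graphs of bounded degree, the growth is only exponential.
\end{abstract}

\section{Introduction}

In 1932, Whitney \cite{whitney} proved that a $3$-connected planar graph has only one embedding in the
sphere. On other surfaces, the number of embeddings of a $3$-connected graph can be arbitrarily large, and
one has to impose a condition on the embeddings too. Mohar \cite{mohar} and Seymour and Thomas \cite{st}
showed that uniqueness returns when the facewidth is at least a suitable multiple of $\log g/\log\log g$,
with $g$ the genus. The direct analogue of a polyhedron needs much less. An embedding is \emph{polyhedral}
if all facial walks are cycles and any two faces are disjoint or meet in one vertex or one edge.
Equivalently, the graph is $3$-connected and the facewidth is at least $3$ \cite{mt}. For these
embeddings, Mohar and Robertson generalized Whitney's theorem as follows:

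\begin{theorem}[\cite{mr}]\label{thm:mr}
For every $g$ there is a constant that bounds, for all graphs $G$, the number of polyhedral embeddings of
$G$ in surfaces of Euler genus at most $g$.
\end{theorem}

This theorem is the basis of isomorphism and canonization algorithms for graphs with polyhedral
embeddings \cite{km,kv}. It leaves the problem of how large the best constant $\xi(g)$ is.

Lower bounds come from complete graphs, whose triangular embeddings have Euler genus about $n^2/6$. For
suitable $n$, Bonnington, Grannell, Griggs and \v{S}ir\'a\v{n} \cite{bggs} constructed $2^{\Omega(n^2)}$
triangular embeddings of $K_n$. Grannell and Griggs \cite{gg} improved this to $n^{an^2}$ with a small
constant $a>0$ (see also \cite{gk}), so $\xi(g)$ is not bounded by an exponential function. Ellingham and
Stephens \cite{es} bounded the number of triangular embeddings of $K_n$ from above and discussed the
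connection with the flexibility of embeddings. For arbitrary graphs, we know of no earlier upper bound
that comes close to these lower bounds.

Our main result, Theorem~\ref{thm:main}, is that there are constants $c_1,c_2>0$ with
\[ c_1^{\,g}\, g!\;\le\;\xi(g)\;\le\;c_2^{\,g}\, g! \qquad\text{for all } g. \]
The proof of the upper bound does not use Theorem~\ref{thm:mr} and has three steps. We fix one polyhedral
embedding and show that any other one replaces only $O(g)$ of its faces (Section~\ref{sec:linear}), that
there are only $2^{O(g)}$ candidates for the set of replaced faces (Section~\ref{sec:where}), and that each
candidate can be replaced in only $2^{O(g)}g!$ ways (Section~\ref{sec:ways}). For the lower bound, we
repair pseudosurfaces that come from pairs of Latin squares.

Graphs are finite and simple. Embeddings of connected graphs are cellular embeddings in closed surfaces,
orientable or not; see \cite{mt} for their description by rotations and signatures. The \emph{Euler genus}
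of a surface $\Sigma$ is $2-\chi(\Sigma)$, which is also the dimension of $H_1(\Sigma;\mathbb Z_2)$. Two
embeddings of a labelled graph are the same if they have the same facial walks, and \emph{isomorphic} if an
automorphism of the graph maps one to the other. With these conventions:

\medskip
$\xi(g)$ is the maximum, over all graphs $G$, of the number of polyhedral embeddings of $G$ with Euler
genus at most $g$.
\medskip

By Whitney's theorem $\xi(0)=1$, so we always assume $g\ge 1$. Logarithms have base $2$, and all constants
in the $O$-notation are absolute.

\section{Notation and basic results}

We identify a face of a polyhedral embedding with its boundary cycle. It follows directly from the
definition that faces are induced cycles, that all degrees are at least $3$, and that two vertices lie on
at most two common faces. Let $\Pi$ be a polyhedral embedding of $G$ in a surface $\Sigma$ of Euler genus
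at most $g$, and let $\Pi'$ be any polyhedral embedding of $G$.

\begin{itemize}
\item A face of both embeddings is \emph{common}. The other faces of $\Pi$ are \emph{lost}, and the other
faces of $\Pi'$ are \emph{new}. Each vertex and each edge lies on as many lost faces as new faces.

\item A \emph{branch vertex} is a vertex on at least two lost faces, or equivalently on at least two new
faces.

\item Homology is always taken in $\Sigma$, with coefficients in $\mathbb Z_2$. Two cycles of $G$
\emph{cross} if their intersection number in $\Sigma$ is odd. This depends only on their homology classes.
Crossing cycles have a common vertex, and a face of $\Pi$ crosses nothing. If two cycles meet in exactly
one vertex or one edge, then they cross if and only if the second cycle leaves the first one there on
different sides.

\item The \emph{radial graph} $R$ has the vertices and faces of $\Pi$ as its \emph{nodes}, with each face
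joined to its vertices. It is simple, bipartite, and drawn in $\Sigma$.

\item The \emph{difference graph} $\Delta(\Pi')$ is the subgraph of $R$ induced by the lost faces and the
branch vertices.

\item An \emph{angle} of an embedded graph is a pair of edges that are consecutive in the rotation at a
vertex.
\end{itemize}

The union of two faces contains at most one further cycle, and that cycle has a chord. So we have:

\begin{note}\label{note:two}
No new face is contained in the union of two faces of $\Pi$, and no lost face is contained in the union of
two faces of $\Pi'$.
\end{note}

By Euler's formula, a graph with $n$ vertices drawn without crossings in $\Sigma$ has at most $3(n+g)$
edges, and at most $2(n+g)$ edges if it is bipartite. We need three consequences.

\begin{lemma}\label{lem:euler}
Let $X$ be a set of vertices and $\mathcal F$ a set of faces of a polyhedral embedding of Euler genus at
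most $g$.
\begin{description}
\item[(a)] At most $6(|X|+g)$ faces contain two or more vertices of $X$.
\item[(b)] There are at most $18(|\mathcal F|+g)$ pairs $(v,F)$ such that $v$ lies on $F\in\mathcal F$ and
on another member of $\mathcal F$.
\item[(c)] At most $20(|X|+|\mathcal F|+g)$ faces $M\notin\mathcal F$ contain three distinct vertices such
that those not in $X$ can be assigned to distinct members of $\mathcal F$ containing them.
\end{description}
\end{lemma}

\begin{proof}
(a) In each such face, draw an edge between two vertices of $X$. No pair is joined more than twice.

For the other parts, consider a bipartite graph on the surface with classes $Y,Z$ and $e$ edges, in which
all vertices of $Y$ have degree at least $3$. From $3|Y|\le e\le 2(|Y|+|Z|+g)$ we get
\begin{equation}\label{eq:bip}
|Y|\le 2(|Z|+g) \qquad\text{and}\qquad e\le 6(|Z|+g).
\end{equation}

(b) By \eqref{eq:bip}, vertices on at least three members of $\mathcal F$ give at most
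$6(|\mathcal F|+g)$ pairs. Vertices on exactly two members are the edges of a multigraph on $\mathcal F$
that is drawn on the surface and has multiplicities at most $2$. They give at most $12(|\mathcal F|+g)$
pairs.

(c) Let $X'$ consist of $X$ and all vertices on two or more members of $\mathcal F$. By (b),
$|X'|\le |X|+9(|\mathcal F|+g)$. In the radial graph, contract each $F\in\mathcal F$ together with its
neighbours outside $X'$. These stars are disjoint. Each face $M$ as in the statement now has three distinct
neighbours in $X'\cup\mathcal F$, and \eqref{eq:bip} applies.
\end{proof}

The next lemma says that a new face is crossed by other new faces in at least three places. In particular,
its homology class is not zero.

\begin{lemma}\label{lem:cross}
Let $N$ be a new face and let $u,v$ be vertices of $N$. Then some new face crosses $N$ and contains
neither $u$ nor $v$.
\end{lemma}

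\begin{proof}
We may assume $u\ne v$. Suppose that there is no such new face. As common faces cross nothing, there is no
such face of $\Pi'$ at all.

Let $P$ be a component of $N-\{u,v\}$, and let $P^+$ be the path $P$ extended along $N$ to $u$ and $v$.
Since $N$ is an induced cycle and a face of $\Pi'$, the edges outside $N$ with an end in $P$ form a
sequence $e_1,\dots,e_k$ along $P$, in which $e_i$ and $e_{i+1}$ lie on a face $N_i$ of $\Pi'$ that meets
$N$ in exactly one vertex or one edge of $P$. The face $N_i$ avoids $u$ and $v$, so it does not cross $N$.
Hence, in $\Sigma$, the edges $e_i$ and $e_{i+1}$ leave $P^+$ on the same side. So no edge leaves an inner
vertex of $P^+$ on the other side, and $P^+$ is contained in a face of $\Pi$.

The cycle $N$ is the union of two such paths $P^+$, or of one such path and the edge $uv$. This contradicts
Note~\ref{note:two}.
\end{proof}

The following fact about systems of loops is standard.

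\begin{lemma}\label{lem:loops}
Let $Z_1,\dots,Z_k$ be cycles of $G$, each with at most one vertex that lies on any of the others. If
their homology classes are nonzero and pairwise distinct, then $k\le 3g$.
\end{lemma}

\begin{proof}
Let the cycles divide $\Sigma$ into $r$ regions. The boundary modulo $2$ of a region is a sum of some of
the cycles. These boundaries generate all homological relations between the cycles and add up to zero, so
$k-(r-1)\le g$. This settles the case $r=1$. If $r\ge2$, every boundary is nonempty and therefore consists
of at least three cycles. Each cycle is in at most two boundaries, so $3r\le 2k$ and $k/3\le g$.
\end{proof}

\section{The number of faces that can change}\label{sec:linear}

We will find a constant fraction of the new faces that falls into $O(g)$ homology classes of $\Sigma$.
Homologous faces are crossed by the same faces, and this is expensive in the surface of $\Pi'$.

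\begin{theorem}\label{thm:linear}
If $\Pi$ and $\Pi'$ both have Euler genus at most $g$, then there are $O(g)$ new faces and $O(g)$ lost
faces, and $\Delta(\Pi')$ has $O(g)$ nodes and edges.
\end{theorem}

\begin{proof}
By symmetry and Lemma~\ref{lem:euler}(b), it is enough to bound the number $n$ of new faces. Assume
$n\ge100g$. In this proof, Lemma~\ref{lem:euler} is applied to $\Pi'$.

There are at most $20n$ incidences between new faces and branch vertices. Call a vertex a \emph{hub} if it
lies on more than $1000$ new faces. There are at most $n/50$ hubs, so at most $6(n/50+g)<n/4$ new faces
contain two or more hubs. Fewer than $n/2$ new faces contain more than $40$ branch vertices. At least $n/4$
new faces remain, and each of them meets at most $40000$ others in a vertex that is not a hub. So we can
greedily choose a set $\mathcal A$ of at least $n/160004$ new faces, each with at most one hub, that meet
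only in hubs. By Lemmas~\ref{lem:cross} and~\ref{lem:loops}, $\mathcal A$ splits into at most $3g$ classes
of homologous cycles.

Let $\mathcal C$ be one of these classes. A face that crosses one member of $\mathcal C$ meets all of them.
Applying Lemma~\ref{lem:cross} three times to one member, we get three distinct new faces $T_1,T_2,T_3$
that meet every member of $\mathcal C$. Let $X_{\mathcal C}$ be the set of the at most six vertices that
lie on two or more of the $T_i$. For each $x\in X_{\mathcal C}$ that lies on a member of $\mathcal C$, we
apply Lemma~\ref{lem:cross} twice to that member. This gives two distinct new faces $T_x,T'_x$ that avoid
$x$ and meet every member of $\mathcal C$.

Let $\mathcal F$ be the set of all faces chosen for all classes, and let $X$ be the union of the sets
$X_{\mathcal C}$. Then $|\mathcal F|\le 45g$ and $|X|\le 18g$. For $M\in\mathcal C\setminus\mathcal F$
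there are three possibilities:
\begin{itemize}
\item $M$ avoids $X_{\mathcal C}$. Then it meets $T_1,T_2,T_3$ in three distinct vertices.
\item $M$ contains some $x\in X_{\mathcal C}$, but no vertex of $T_x\cap T'_x$. Then $x$, a vertex of
$M\cap T_x$, and a vertex of $M\cap T'_x$ are distinct.
\item $M$ contains some $x\in X_{\mathcal C}$ and one of the at most two vertices of $T_x\cap T'_x$. This
holds for at most $6\cdot2\cdot2$ members of $\mathcal C$.
\end{itemize}
By Lemma~\ref{lem:euler}(c), the first two possibilities occur for $O(g)$ faces in all classes together.
So $|\mathcal A|=O(g)$ and $n=O(g)$.
\end{proof}

\section{The sets of faces that can change}\label{sec:where}

In this section $\Pi$ is fixed and $\Pi'$ varies. We first describe how the new faces run through
$\Delta=\Delta(\Pi')$.

A vertex on exactly one lost face lies on exactly one new face, and both faces use the same two edges at
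that vertex. So a subpath of a lost face without inner branch vertices is contained in a new face, and vice
versa. By Note~\ref{note:two}, each lost face and each new face contains at least three branch vertices.

\begin{definition}
A \emph{segment} is a subpath of a lost face, or equivalently of a new face, between consecutive branch
vertices. For each segment we fix a bijection between the new faces and the lost faces containing it. The
\emph{track} of a new face $N$ is the closed walk in $\Delta$ obtained by replacing each segment of $N$,
with ends $u$ and $v$, by the path $u,F,v$, where $F$ is the lost face assigned to $N$ at this segment.
\end{definition}

\begin{note}\label{note:tracks}
The track of $N$ is homotopic to $N$ in $\Sigma$, so its homology class is not zero. It passes once through
each branch vertex of $N$ and through no other vertex of $G$. At a lost face $F$, tracks pass only through
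angles of $\Delta$, and each angle is used exactly once in total. By Note~\ref{note:two}, at least three
different tracks pass through $F$.
\end{note}

For a set $K$ of nodes of $R$, let $\Sigma_K$ be obtained from $\Sigma$ by removing a small open disc
around each node in $K$. For a component $C$ of $\Delta-K$, let $\widehat C$ be the part in $\Sigma_K$ of
the union of $C$ and all edges of $\Delta$ incident with $C$. We call a subsurface of $\Sigma_K$
\emph{thin} if it is an annulus disjoint from the boundary $\partial\Sigma_K$, or a disc that meets
$\partial\Sigma_K$ in at most two arcs.

\begin{lemma}\label{lem:thin}
If a component $C$ of $\Delta-K$ contains a lost face, then $\widehat C$ is not contained in a thin
subsurface.
\end{lemma}

\begin{proof}
Suppose first that $\widehat C$ lies in a thin annulus. Then $C$ is a component of $\Delta$. Take a new
face with its track in $C$, and a new face crossing it. The two faces share a branch vertex, so both tracks
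lie in the annulus. But two closed curves in an annulus have even intersection number.

Suppose now that $\widehat C$ lies in a thin disc $D$, and choose $C$ and $D$ so that $D$ contains as few
nodes of $\Delta$ as possible. We call the arcs of $D\cap\partial\Sigma_K$ \emph{gates}. Each gate belongs
to a node of $K$, and accordingly is a \emph{vertex gate} or a \emph{face gate}.

We claim that the edges of $\widehat C$ ending at a gate are consecutive among the edges of $\Delta$ ending
there. Otherwise some other edge $e$ of $\Delta$ ends between two of them. A path in $\widehat C$ joining
these two ends cuts off a disc $D'\subset D$ that meets $\partial\Sigma_K$ only in a part of this gate. As
$R$ has no loops, $e$ leads to a component $C'\ne C$ with $\widehat{C'}\subset D'$. All degrees in $\Delta$
are at least $2$, and $C'$ has only one neighbour in $K$. So $C'$ has at least two nodes and contains a
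lost face. Shrinking $D'$ slightly, we get a contradiction to the choice of $C$ and $D$. This proves the
claim.

Wherever a track enters and leaves a node of $K$ by two edges of $\widehat C$ that end at the same gate, we
redraw this passage along the gate. This does not change its homotopy class. A \emph{visit} is a maximal
part of a redrawn track that lies in the union of $\widehat C$ and the gates and contains a node of $C$. No
track is contractible, so each visit has two ends, and they lie at gates. Moreover:
\begin{itemize}
\item At most two ends of visits lie at a given face gate. By the claim, only the angle before the first
edge and the angle after the last edge of $\widehat C$ at the gate can give an end.
\item No visit has both ends at the same vertex gate. The track passes through that vertex only once, so
this passage would have been redrawn.
\end{itemize}
At least three different tracks have a visit. If there is a face gate, the two observations allow at most
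two visits. So there are two vertex gates, and each visit joins them. If they belong to different vertices,
then three faces of $\Pi'$ contain both vertices, which is impossible.

So both gates belong to the same vertex $v$. Then each track that meets $C$ passes through $v$ and has all
its other nodes in $C$. Let $N$ be a new face with such a track. By Lemma~\ref{lem:cross}, some new face
meets $N$ and avoids $v$. Its track meets $C$ and does not pass through $v$, a contradiction.
\end{proof}

In the next lemma it is essential that the components may come from different embeddings.

\begin{lemma}\label{lem:packing}
Let $K$ be a set of nodes of $R$. Let $C_1,\dots,C_s$ be pairwise disjoint, where $C_i$ is a component of
$\Delta(\Pi_i)-K$ for some polyhedral embedding $\Pi_i$ of $G$. Then $s\le 20(|K|+g)$.
\end{lemma}

\begin{proof}
A component without a face is a single vertex that lies on at least two faces in $K$. By
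Lemma~\ref{lem:euler}(b) there are at most $9(|K|+g)$ such vertices. So it is enough to prove
$s\le 11(|K|+g)$ when every $C_i$ contains a face and $s\ge2$.

The sets $\widehat C_i$ are disjoint. Choose disjoint regular neighbourhoods $U_i$ of them in $\Sigma_K$.
The frontier of $U_i$ consists of two-sided closed curves and of arcs with ends in $\partial\Sigma_K$. Call
such a curve or arc \emph{trivial} if it bounds a disc in $\Sigma_K$, in the case of an arc together with
an arc of $\partial\Sigma_K$. Such a disc is thin, so by Lemma~\ref{lem:thin} it contains none of the sets
$\widehat C_j$. If the whole frontier of $U_i$ were trivial, these discs would cover
$\Sigma_K\setminus U_i$, and one of them would contain $\widehat C_j$ for a given $j\ne i$. So the frontier
of $U_i$ contains a nontrivial curve or arc $\gamma_i$.

Cut $\Sigma_K$ along $\gamma_1,\dots,\gamma_s$. Each $\gamma_i$ has two \emph{sides}, and each side lies in
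the boundary of one of the resulting pieces. For a piece $P$ with $a$ sides of arcs and $b$ sides of closed
curves, put $w(P)=a/2-\chi(P)$. Cutting along an arc raises the Euler characteristic by $1$, so
\[ \sum_P w(P)=-\chi(\Sigma_K)\le |K|+g. \]
As no $\gamma_i$ is trivial, all $w(P)$ are nonnegative. If $w(P)>0$, then $w(P)\ge\frac12$, and
$\chi(P)\le 2-b$ gives $a+b\le 2w(P)+4\le 10w(P)$. So these pieces have at most $10(|K|+g)$ sides in total.

If $w(P)=0$, then $P$ is a disc with $a=2$, or an annulus or M\"obius band with $a=0$. At most $g$ of
these pieces are M\"obius bands, and at most $|K|$ are annuli containing a component of $\partial\Sigma_K$.
Each of them has one side. By Lemma~\ref{lem:thin}, the remaining pieces with $w(P)=0$ contain no
$\widehat C_i$. So, for each $i$, the side of $\gamma_i$ facing $U_i$ is one of the at most $11(|K|+g)$
sides that we have counted.
\end{proof}

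The graph $R$ can be arbitrarily large and have arbitrarily large degrees, so we cannot afford to describe
a difference graph by naming its nodes. Instead, we give short descriptions to the nodes that occur in many
difference graphs. Lemma~\ref{lem:packing} will show that on average rare nodes are not expensive either.

\begin{theorem}\label{thm:sets}
As $\Pi'$ ranges over the polyhedral embeddings of $G$ with Euler genus at most $g$, only $2^{O(g)}$
different sets of lost faces occur.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of the difference graphs that occur. By Theorem~\ref{thm:linear}, there is a
number $d=O(g)$ with $d\ge g$ such that each of them has at most $d$ nodes. We write $\mathbb E$ for the
average over $\Delta\in\mathcal D$, and $p(x)$ for the fraction of members of $\mathcal D$ that contain the
node $x$. From now on we consider only nodes with $p(x)>0$. For a set $C$ of nodes let
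$p(C)=\sum_{x\in C}p(x)$. We have $\sum_x p(x)\le d$. Put
\[ \ell(x)=\lfloor\log(1/p(x))\rfloor \qquad\text{and}\qquad K_j=\{x \mid \ell(x)<j\}, \]
so that $p(x)\le 2^{-\ell(x)}<2p(x)$. Let $c(\Delta)$ be the sum, over all $j\ge1$, of the number of
components of $\Delta-K_j$. We first show that
\begin{equation}\label{eq:components}
\mathbb E\,c(\Delta)\le 62d.
\end{equation}

Call a component $C$ of $\Delta-K_j$ \emph{heavy} if $p(C)>2^{-j}$, and \emph{light} otherwise. For each
$\Delta$, the number of heavy components, summed over $j$, is at most
\[ \sum_{j\ge1}2^j\sum_{x\in\Delta-K_j}p(x)\;\le\;\sum_{x\in\Delta}2^{\ell(x)+1}p(x)\;\le\;2d. \]
For fixed $j$, choose a maximal family of pairwise disjoint sets among the light components of all graphs
$\Delta-K_j$ with $\Delta\in\mathcal D$. Let $U$ be its union. By Lemma~\ref{lem:packing},
$p(U)\le 20(|K_j|+g)2^{-j}$. Every light component meets $U$, so $\Delta-K_j$ has at most $|V(\Delta)\cap U|$
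light components, and the average of this number is $p(U)$. Since
$\sum_{j\ge 1}2^{-j}|K_j|=\sum_x2^{-\ell(x)}\le 2d$, the light components contribute at most
$20(2d+g)\le 60d$. This proves \eqref{eq:components}.

For adjacent nodes $x,y$ of $R$, put $a(x,y)=\min\{p(x),p(y)\}/(2p(x))$, and let $a(\Delta)$ be the sum of
$a(x,y)$ over all nodes $x$ of $\Delta$ and all their neighbours $y$ in $R$. If $n_t$ is the number of nodes
with $p(x)>t$, then these nodes span at most $2(n_t+g)$ edges of $R$. Therefore
\begin{equation}\label{eq:edges}
\mathbb E\,a(\Delta)=\sum_{xy\in E(R)}\min\{p(x),p(y)\}\le\int_0^1 2(n_t+g)\,dt\le 4d.
\end{equation}

For each $\Delta\in\mathcal D$, build a spanning forest $T_\Delta$ greedily, considering the edges $xy$ in
order of decreasing $\min\{\ell(x),\ell(y)\}$. Then $T_\Delta-K_j$ has as many components as $\Delta-K_j$,
for every $j$. Choose a root in each tree and direct the edges away from the roots. Each component of
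$T_\Delta-K_j$ contains exactly one node that is a root or has its parent in $K_j$. So
\begin{equation}\label{eq:forest}
c(\Delta)=\sum_{\text{roots }x}\ell(x)+\sum_{(x,y)\in T_\Delta}\max\{0,\ell(y)-\ell(x)\}.
\end{equation}

Now consider the following random experiment, with all choices independent. Each node $x$ is selected with
probability $p(x)/2$, and each directed edge $(x,y)$ of $R$ is selected with probability $a(x,y)$. Let
$q(\Delta)$ be the probability that the selected nodes are exactly the roots of $T_\Delta$ and that the
selected edges starting in $\Delta$ are exactly the edges of $T_\Delta$. In this event, the nodes of
$\Delta$ are those that can be reached from selected nodes along selected edges. So the events are disjoint
and $\sum_\Delta q(\Delta)\le1$.

We have $-\log(p(x)/2)\le 2+\ell(x)$ and $-\log a(x,y)\le 2+\max\{0,\ell(y)-\ell(x)\}$. For the nodes and
edges that must not be selected, we use $-\log(1-t)\le 2t$ for $0\le t\le\frac12$. With \eqref{eq:forest}
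this gives
\[ -\log q(\Delta)\le 2d+c(\Delta)+d+2a(\Delta). \]
By Jensen's inequality, \eqref{eq:components} and \eqref{eq:edges},
\[ \log|\mathcal D|\le-\log\mathbb E\,q(\Delta)\le\mathbb E\,(-\log q(\Delta))\le 73d. \qedhere \]
\end{proof}

\section{Replacing a given set of faces}\label{sec:ways}

Once the lost faces are known, we can pass to a graph with $O(g)$ edges. It is easy to count the
embeddings of such a graph up to isomorphism. To count them all, we have to bound its symmetry.

\begin{lemma}\label{lem:aut}
Let $H$ be a connected graph with $m$ edges. Assume that $H$ has an embedding in which all facial walks are
cycles and any two vertices lie on at most three common faces. Then $|\Aut(H)|\le 2^{32m}$.
\end{lemma}

\begin{proof}
Let $W$ be a set of vertices, and suppose that two or more components of $H-W$ have the same neighbourhood
$Y\subseteq W$. Let $C$ be one of them and $v\in Y$. At $v$, some angle has exactly one edge leading into
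$C$. Following its face from $v$ into $C$, we first leave $C$ at a vertex of $Y$ other than $v$, because
the face is a cycle. So some face contains a path with distinct ends in $Y$ whose interior is nonempty and
lies in $C$. Each pair of vertices is joined by at most six facial paths. Hence at most $3|Y|^2$ components
have neighbourhood $Y$.

Starting with $\Aut(H)$, we repeatedly choose a vertex in a smallest orbit of size greater than $1$ and
pass to its stabilizer, until the group is trivial. If $t_1,t_2,\dots$ are the sizes of these orbits, then
$|\Aut(H)|=\prod_i t_i$. There are at most $|V(H)|\le m$ steps. We claim that, for each integer $k\ge1$, at
most $3m/k$ steps have $t_i>3k^5$.

Let $W$ be the set of vertices of degree more than $k$, and call a component of $H-W$ \emph{large} if it
has more than $k$ vertices. Then $|W|\le 2m/k$, and there are at most $m/k$ large components. Just before a
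step with $t_i>3k^5$, every vertex whose orbit has size at most $3k^5$ is fixed by the current group. This
has two consequences:
\begin{itemize}
\item All neighbours of a fixed vertex outside $W$ are fixed. So if one vertex of a component of $H-W$ is
fixed, then all its vertices and all its neighbours are.
\item If a component is not large and all its neighbours are fixed, then its vertices are fixed. Indeed, it
has at most $k^2$ neighbours, so it can be mapped to at most $3k^4$ components, each with at most $k$
vertices.
\end{itemize}
So the vertex chosen in this step lies in $W$, or in a large component without a fixed vertex, or in a
component with a neighbour in $W$ that is not fixed. By the next such step, or by the end, a further vertex
of $W$ or a further large component has become fixed. This proves the claim.

Using the claim for $k=1,2,4,\dots$ we get
\[ \sum_i\log t_i\le m\log3+5\sum_{j\ge0}|\{i \mid t_i>3\cdot2^{5j}\}|\le 2m+5\sum_{j\ge0}\frac{3m}{2^j}=32m.
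\qedhere \]
\end{proof}

The next proof uses the standard decomposition of an embedded graph into a tree, a dual tree and leftover
edges. A bound of the same kind on the number of unlabelled maps was proved by McDiarmid and Saller
\cite{ms}.

\begin{lemma}\label{lem:maps}
A graph $H$ as in Lemma~\ref{lem:aut} has at most $2^{41m}h!$ embeddings of Euler genus $h$.
\end{lemma}

\begin{proof}
Given an embedding, choose a spanning tree $T$ of $H$ and delete the edges of a spanning tree of the dual
that avoids $T$. An embedding with one face remains, consisting of $T$ and $h\le m$ further edges. We may
assume that the edges of $T$ are untwisted. Walking around $T$, we describe this plane tree and the
positions of the $2h$ further half-edges by a word of fixed length at most $2m$ in three letters. There are
at most $(2h-1)!!\,2^h\le4^hh!$ ways to pair the half-edges and to choose the twists. The deleted edges are
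non-crossing chords of the face, and are described by a word of length $2m$ in three letters. So there are
at most $9^m\cdot4^mh!\cdot9^m\le2^{9m}h!$ isomorphism classes. Each contains at most $|\Aut(H)|$
embeddings.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\mathcal L$ be a set of faces of $\Pi$. At most $2^{O(g)}g!$ polyhedral embeddings $\Pi'$ of Euler
genus at most $g$ have $\mathcal L$ as their set of lost faces. If $G$ has maximum degree $k$, their number
is also at most $k^{O(g)}$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal L\ne\emptyset$ and that such an embedding exists. Branch vertices and segments
depend only on $\mathcal L$. Let $S$ have the branch vertices as vertices and the segments as edges. By
Theorem~\ref{thm:linear}, $S$ has $m=O(g)$ edges.

The graph $S$ is simple. A lost face has at least three branch vertices, so it gives no loop and no two
parallel edges. If two lost faces both have a segment with ends $u,v$, then they share the edge $uv$. This
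edge is a segment of both faces, so it equals both given segments.

Each embedding $\Pi'$ as in the statement induces an embedding of each component of $S$. Their Euler genera
add up to at most $g$, because the components have disjoint neighbourhoods in the surface. The new faces are
facial walks of these embeddings. We call the other facial walks \emph{holes}. The angles of the holes are
spanned by the maximal sequences of consecutive common faces around branch vertices. A segment on exactly
one lost face belongs to one such angle at each end, and the other segments belong to none. So the holes
are closed trails that depend only on $\Pi$ and $\mathcal L$. In the same way, the facial walks of $S$
induced by $\Pi$ are the lost faces and the same holes.

In particular, $\Pi'$ is determined by the embeddings that it induces on the components of $S$. There are
at most $(2k^2)^m$ choices of rotations and signatures for $S$, which proves the second statement.

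For each hole $v_1,\dots,v_t$ we have $t\ge3$. Add a cycle $x_1,\dots,x_t$ of new vertices and the edges
$v_ix_i$. The resulting graph $H$ has at most $3m$ edges. Drawing the added parts inside the holes, we
extend all the induced embeddings to $H$ without changing their Euler genera. In the extension for $\Pi$,
the faces are the lost faces, the quadrangles $v_iv_{i+1}x_{i+1}x_i$, and the added cycles. All of them are
cycles. An added vertex lies on three faces, and two branch vertices lie on at most two common lost faces
and one common quadrangle. So Lemma~\ref{lem:maps} applies to each of the $r\le m$ components of $H$.

There are at most $2^{g+r}$ choices for Euler genera $h_1,\dots,h_r$ with sum at most $g$. Each choice
allows at most $2^{123m}h_1!\cdots h_r!\le2^{123m}g!$ combinations of embeddings of the components.
\end{proof}

\section{Bounds for \boldmath$\xi(g)$}

\begin{theorem}\label{thm:main}
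~
\begin{description}
\item[(a)] Every graph has at most $2^{O(g)}g!$ polyhedral embeddings of Euler genus at most $g$.
\item[(b)] For every surface of Euler genus $g$, some graph has at least $2^{-O(g)}g!$ pairwise
non-isomorphic polyhedral embeddings in that surface, all of them triangulations.
\item[(c)] A graph of maximum degree $k$ has at most $k^{O(g)}$ polyhedral embeddings of Euler genus at
most $g$. Some cubic graph has at least $2^g$.
\end{description}
In particular, $\log\xi(g)=g\log g+O(g)$.
\end{theorem}

\begin{proof}
(a) If there is such an embedding, call it $\Pi$ and combine Theorem~\ref{thm:sets} with
Lemma~\ref{lem:fixed}.

\medskip

(b) We may assume that $g$ is large. Put $Q=5n^2/\log n$ and choose $n$ maximal with $n^2+3Q<g$. Then
$n^2=g-O(g/\log g)$, so $n^{2n^2}\ge2^{-O(g)}g!$.

We regard a Latin square of order $n$ as a set of $n^2$ triangles that partition the edges of $K_{n,n,n}$,
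whose three classes are the rows, columns and symbols. The number $L$ of Latin squares satisfies
$L\ge (n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$, see \cite[Chapter 17]{vlw}. For a pair $(A,B)$ of Latin squares,
orient the triangles of $A$ in the order row, column, symbol, and those of $B$ in the opposite order. Each
directed edge is then used exactly once. At each vertex, the triangles define a permutation of the incident
edges, which maps the edge by which a triangle arrives to the edge by which it leaves. We call the pair
\emph{good} if these $3n$ permutations have at most $3Q$ cycles in total.

The cycles at a row $r$ correspond to the cycles of $B_r^{-1}A_r$, where $A_r$ and $B_r$ are the bijections
from columns to symbols given by that row. The sum of $n^{z(\sigma)}$ over all permutations $\sigma$ of $n$
elements, with $z(\sigma)$ the number of cycles, is $n(n+1)\cdots(2n-1)\le(2n)^n$. So for fixed $A$, the
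number of squares $B$ giving more than $Q$ cycles at the rows is at most
\[ (2n)^{n^2}n^{-Q}=(n/16)^{n^2}\le L/6. \]
The same holds for columns and for symbols. Hence at least $L^2/2\ge 2^{-O(g)}g!$ pairs are good.

Take a good pair. At each vertex with more than one cycle, open every cycle at one angle and concatenate
the resulting sequences to a single rotation. This is the identification of angles of Bokal, Brinkmann and
Zamfirescu \cite{bbz}. We get an orientable embedding of $K_{n,n,n}$ in which all but at most $3Q$ of the
$2n^2$ triangles are \emph{intact}, that is, keep their angles and are faces. By Euler's formula, its Euler
genus is at most $n^2+3Q<g$. The other facial walks have total length at most $9Q$. We fill each such walk
$v_1,\dots,v_t$, using new vertices $x_1,\dots,x_t,y$, with the triangles
\[ v_iv_{i+1}x_i,\qquad x_{i-1}v_ix_i,\qquad x_{i-1}x_iy \qquad(\text{indices modulo }t). \]
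The result is a triangular embedding of a simple graph with minimum degree at least $3$, so it is
polyhedral.

The graph is determined by the list of the filled walks, and there are $n^{O(Q)}=2^{O(g)}$ such lists. The
intact triangles are the faces without a new vertex. So the pair $(A,B)$ can be recovered from the
embedding and $O(g)$ bits, which list the at most $3Q$ other triangles and say to which square each
triangle belongs. Hence one graph, which has $O(g)$ edges, receives $2^{-O(g)}g!$ different embeddings.

At the cost of a factor polynomial in $g$, we may assume that all these embeddings have the same Euler
genus $h<g$ and share a face. The given surface is the connected sum of the orientable surface of Euler
genus $h$ with some other surface. We take a fixed triangulation of the latter with $O(g)$ edges, remove a
face, and glue the rest into the shared face. All embeddings are now triangulations of the given surface by
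the same graph. By Lemma~\ref{lem:aut}, each isomorphism class contains at most $2^{O(g)}$ of them.

\medskip

(c) The upper bound follows from Theorem~\ref{thm:sets} and Lemma~\ref{lem:fixed}. For the lower bound we
use the usual product of cubic graphs, in which a vertex is deleted from each of two graphs and the
neighbours are joined by a matching; see \cite{btv} for constructions of this kind. The Petersen graph has
two polyhedral embeddings in the projective plane. Join $g$ copies in a chain by this product. For each of
the $2^g$ choices of embeddings of the copies, the corresponding connected sum of the dual triangulations is
a triangulation by a simple graph. Its dual is a polyhedral embedding of the chain with Euler genus $g$,
from which the choices can be recovered by contracting the other copies.
\end{proof}

\section{Conclusions and future work}

The bound in the theorem of Mohar and Robertson is $g!$ up to an exponential factor. The proof also shows
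where the factorial comes from. The choice of the faces that change contributes only an exponential factor,
and the rest is due to the rotations at vertices of large degree. Several questions remain open:

\begin{itemize}
\item Does $(\xi(g)/g!)^{1/g}$ converge, and what is the limit? We have not tried to optimize constants,
and our bounds for this quantity are far apart.

\item What is the best constant in Theorem~\ref{thm:linear}? The linear order cannot be improved: the two
embeddings of the Petersen graph have no common face, so the cubic graph in Theorem~\ref{thm:main}(c) has
two embeddings that differ in $\Omega(g)$ faces.

\item How does the maximum number of embeddings of facewidth at least $w$ decrease from $2^{O(g)}g!$ at
$w=3$ to $1$ in the range of \cite{mohar,st}?

\item The proof of Theorem~\ref{thm:sets} does not construct the sets of lost faces. Given one polyhedral
embedding of Euler genus at most $g$, can all others be listed in time $2^{O(g)}g!$ times a polynomial in
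the size of the graph?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bbz} D.~Bokal, G.~Brinkmann and C.~T.~Zamfirescu. The connectivity of the dual.
arXiv:1812.08510.

\bibitem{bggs} C.~P.~Bonnington, M.~J.~Grannell, T.~S.~Griggs and J.~\v{S}ir\'a\v{n}. Exponential families
of non-isomorphic triangulations of complete graphs. \emph{J. Combin. Theory Ser. B} 78 (2000), 169--184.

\bibitem{btv} G.~Brinkmann, T.~Tucker and N.~Van~Cleemput. On the genera of polyhedral embeddings of cubic
graphs. \emph{Discrete Math. Theor. Comput. Sci.} 23(3) (2021), \#13.

\bibitem{es} M.~N.~Ellingham and C.~Stephens. Triangular embeddings of complete graphs (neighborly maps)
with 12 and 13 vertices. \emph{J. Combin. Des.} 13 (2005), 336--344.

\bibitem{gg} M.~J.~Grannell and T.~S.~Griggs. A lower bound for the number of triangular embeddings of some
complete graphs and complete regular tripartite graphs. \emph{J. Combin. Theory Ser. B} 98 (2008),
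637--650.

\bibitem{gk} M.~J.~Grannell and M.~Knor. Biembeddings of metacyclic groups and triangulations of orientable
surfaces by complete graphs. \emph{Electron. J. Combin.} 19(3) (2012), \#P29.

\bibitem{km} K.~Kawarabayashi and B.~Mohar. Graph and map isomorphism and all polyhedral embeddings in
linear time. \emph{Proc. 40th ACM Symposium on Theory of Computing} (2008), 471--480.

\bibitem{kv} J.~K\"obler and O.~Verbitsky. From invariants to canonization in parallel. arXiv:cs/0608074.

\bibitem{vlw} J.~H.~van~Lint and R.~M.~Wilson. \emph{A Course in Combinatorics}. Second edition, Cambridge
University Press, 2001.

\bibitem{ms} C.~McDiarmid and S.~Saller. Classes of graphs embeddable in order-dependent surfaces.
\emph{Combinatorial Theory} 3(1) (2023), \#4.

\bibitem{mohar} B.~Mohar. Uniqueness and minimality of large face-width embeddings of graphs.
\emph{Combinatorica} 15 (1995), 541--556.

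\bibitem{mr} B.~Mohar and N.~Robertson. Flexibility of polyhedral embeddings of graphs in surfaces.
\emph{J. Combin. Theory Ser. B} 83 (2001), 38--57.

\bibitem{mt} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{st} P.~D.~Seymour and R.~Thomas. Uniqueness of highly representative surface embeddings.
\emph{J. Graph Theory} 23 (1996), 337--349.

\bibitem{whitney} H.~Whitney. Congruent graphs and the connectivity of graphs. \emph{Amer. J. Math.} 54
(1932), 150--168.

\end{thebibliography}

\end{document}
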